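\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Uniform Quantization of Geometric and Diffractive Resonances in the Scattering from Confocal Hyperbolae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a single quantization condition for the scattering resonances between two confocal hyperbolae. It locates every large resonance in any sector $-\pi/2+\delta\le\arg k<0$ to within ${\cal O}(\log^2|k|/|k|)$. The bound is uniform in the transverse quantum number and in the shapes of the walls, half planes included. The condition is a complex WKB rule with one parabolic cylinder factor for each wall. It gives the crossover from a geometric to a diffractive orbit, the positions of all the lower families, and a Weyl law for the number of resonances in the sector. For smooth walls we also find the second correction to periodic orbit theory in closed form.
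\end{abstract}
\pacs{03.65.Sq, 03.65.Nk}
\maketitle

Periodic orbit theory relates the resonances of an open billiard to the classical paths which never escape \cite{gutz,gasrice}. If the boundary has sharp features, diffractive paths must be added \cite{vwr}. Whelan \cite{whelan} tested both ideas on the region between two confocal hyperbolae, which has only one periodic orbit. He obtained leading order formulae for smooth walls and, separately, for very sharp ones. He left open the crossover between the two, the lower families in the sharp geometry, and the form of the higher corrections. Later semiclassical work treated wedges \cite{wedges}, small disks \cite{small} and symmetric hyperbolic constrictions \cite{hales}.

Rigorous results are known for related systems of fixed shape. For two compact strictly convex obstacles, the resonances have been described in strips \cite{ikawa,gerard} and, for analytic boundaries, in logarithmic neighbourhoods of the real axis \cite{iant}. Burq \cite{burq} found logarithmic strings of resonances when one obstacle has a corner, and Hillairet and Wunsch \cite{hw} found the leading string for cone points. Two-index quantization rules are known near a hyperbolic orbit of a smooth potential \cite{sj}, and in a small sector for black holes, where they give a Weyl law \cite{hz}. None of these results is uniform as a smooth tip becomes sharp, and none reaches a large angle from the real axis. Here we do both for the hyperbolae.

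We write a point of the plane as the complex number $a\cosh(\mu+i\theta)$. The walls are $\theta=\theta_1$ and $\theta=\theta_2$, with $0\le\theta_1<\theta_2\le\pi$, and $a=1/(\cos\theta_1-\cos\theta_2)$ so that their distance is 1. A wall with $\theta_1=0$ or $\theta_2=\pi$ is a half plane. The Helmholtz equation separates into
\begin{equation}\label{eq:sep}
\Theta''+\kappa^2(w+\sin^2\theta)\Theta=0,\qquad M''=\kappa^2(w-\sinh^2\mu)M ,
\end{equation}
where $\kappa=ak=|\kappa|e^{-i\phi}$ and, in the notation of \cite{whelan}, $w=b^2/k^2-1$. From now on $M$ is the outgoing solution, which behaves like $e^{i\kappa\cosh\mu}/\sqrt{\cosh\mu}$ for large $\re\mu$. It is entire in $\mu$, holomorphic in $\kappa$ and $w$, and decays as $\re\mu\to\infty$ with $\phi<\im\mu<\phi+\pi$. As in \cite{whelan}, a resonance is a pair $(k,w)$ for which $M$ is even or odd and a nonzero $\Theta$ vanishes on both walls. We count resonances as such pairs.

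For $\im w>0$ the radial and angular actions are, with principal branches,
\begin{equation}\label{eq:actions}
\omega(w)=\frac{4w}{\pi}\int_0^1\sqrt{\frac{1-t^2}{1+wt^2}}\,dt,\qquad
B(w)=\int_{\theta_1}^{\theta_2}\sqrt{w+\sin^2\theta}\,d\theta .
\end{equation}
Put $\alpha=\arg w$, $\beta=\arg(1+w)$ and $\gamma=\arg\omega$. The first integral shows that
\begin{equation}\label{eq:args}
\alpha/2<\alpha-\beta/2<\gamma<\alpha .
\end{equation}
Also $\omega=w+{\cal O}(w^2)$, and $\omega'=\frac2\pi\int_0^1[(1-t^2)(1+wt^2)]^{-1/2}dt$ has positive real part, so $\omega$ is one to one.

By the Schwarz--Christoffel formula, $\Sigma(y)=\int_0^y\sqrt{1-t^2}\,dt$ maps the upper half plane conformally onto the complement of the half strip ${\cal H}=\{|\re\Sigma|\le\pi/4,\ \im\Sigma\le0\}$. For $0\le\theta\le\pi/2$ we define $y_\theta$ by
\begin{equation}\label{eq:sigma}
\Sigma(y_\theta)=\sigma(\theta)\equiv\frac{i}{\omega}\int_0^\theta\sqrt{w+\sin^2\theta'}\,d\theta' .
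\end{equation}
We show below that $\sigma(\theta)\notin{\cal H}$ for $\theta>0$. Let $y_R$ and $y_L$ be the values of $y_\theta$ at $\min(\theta_1,\pi/2)$ and $\min(\pi-\theta_2,\pi/2)$. For $j=0,1,\dots$ and $m=j+\frac12$, define in terms of parabolic cylinder functions
\begin{equation}\label{eq:T}
T_j(y)=(-i)^j\Bigl(\frac em\Bigr)^{m}e^{4im\Sigma(y)}\,\frac{D_j(z)}{D_{-j-1}(-iz)},\qquad z=2\sqrt m\,y .
\end{equation}
The quantization condition is
\begin{equation}\label{eq:quant}
\kappa\,\omega(w)=i(2j+1),\qquad e^{2i\kappa B(w)}\,T_j(y_R)\,T_j(y_L)=1 .
\end{equation}

To state the result, let $W_\eta=\{0<|w|\le1/\eta,\ \eta\le\arg w\le\pi-\eta\}$ and $\epsilon=\log^2|\kappa|/|\kappa|$. We measure the distance between two pairs by $|k-k'|+|k||w-w'|$.

\emph{Fix $\delta>0$ and suppose that $\theta_2-\theta_1\ge\delta$. For every sufficiently small $\eta>0$ there are constants $K_0$ and $C$, depending only on $\delta$ and $\eta$, with the following property. In the region $|k|\ge K_0$, $0<\phi\le\pi/2-\delta$, each resonance is within $C\epsilon$ of exactly one solution of (\ref{eq:quant}) with $w\in W_\eta$, and each such solution is within $C\epsilon$ of exactly one resonance. The parity of that resonance is $(-1)^j$.}

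The proof has five steps. Constants depend only on $\delta$ and $\eta$, $|\kappa|$ is large, and $A\asymp A'$ means that $A/A'$ is bounded above and below. All estimates remain valid in a slightly larger sector. We use the Liouville--Green theorem in the following form \cite{olver}. Suppose that $Y''=(f+q)Y$ on a path to infinity along which $\re\int f^{1/2}$ increases. Then the decaying solution and its derivative are given by $f^{-1/4}\exp(-\int f^{1/2})$ with relative error ${\cal O}({\cal V})$, provided that
\[
{\cal V}=\int\bigl(|f^{-1/4}(f^{-1/4})''|+|qf^{-1/2}|\bigr)|dz|
\]
is bounded.

The first step is to confine $w$. Multiplying the angular equation by $\bar\Theta$ and integrating gives
\begin{equation}\label{eq:range}
w=-c_1+c_2e^{2i\phi},\qquad 0<c_1<1,\quad c_2>0 ,
\end{equation}
so that $2\phi<\alpha<\pi$. Fix a small $w_0$ and suppose that $|w|\ge w_0$. With $\zeta=\sinh\mu$, the function $Z=(1+\zeta^2)^{1/4}M$ satisfies
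\[
Z_{\zeta\zeta}+\Bigl[\kappa^2p^2+\frac{2-\zeta^2}{-4(1+\zeta^2)^2}\Bigr]Z=0,\qquad p^2=\frac{\zeta^2-w}{\zeta^2+1}.
\]
It decays on the ray $\arg\zeta=\chi\equiv\pi/4+\phi/2$.

If $\alpha\le2\chi-\delta/2$, then on this ray $|\zeta^2-w|\asymp|\zeta|^2+|w|$ and $0<\arg p<\chi+\pi/2$. Hence $0<\arg(\kappa e^{i\chi}p)<\pi$. If $-1\le w\le-w_0$, then $0\le\arg p<\chi$, and the same conclusion holds there and for all nearby $w$. In both cases ${\cal V}={\cal O}(1/|\kappa|)$, so neither $M(0)$ nor $M'(0)$ vanishes and there is no resonance. In the remaining cases $\alpha\ge2\phi+\delta/2$. By (\ref{eq:range}) such $w$ form a bounded set which can approach the real axis only on $[-1,0]$. Therefore every large resonance has $|w|\le w_0$ or $w\in W_\eta$, for some $\eta$ depending on $\delta$ and $w_0$.

The second step is to map the radial equation onto Weber's equation. The method of comparison equations is standard \cite{miller,olver75}. What we need is a map which is valid globally and for complex $w$. Let $Q$ be the half strip $\re\mu\ge0$, $0\le\im\mu\le\pi/2$. The variable $X=\cosh^2\mu$ maps $Q$ onto the closed upper half plane, and $Q$ contains one turning point $\mu_0$, at $X=u\equiv1+w$. Put $S=\int_{\mu_0}^\mu(\sinh^2\mu'-w)^{1/2}d\mu'$.

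Along the segment $X_t=u+t(X-u)$ the argument of $dS$ varies by less than $\pi$. Hence $S$ vanishes only at $\mu_0$, and $S^{2/3}$ is holomorphic with one simple zero. Integrating along this segment gives
\begin{equation}\label{eq:star}
\frac{S}{dS/dX}=(X-u)\int_0^1t^{1/2}\Bigl(\frac{X}{X_t}\Bigr)^{1/2}\Bigl(\frac{X-1}{X_t-1}\Bigr)^{1/2}dt .
\end{equation}
For real $X\ne0,1$ let $\vartheta=\arg(u-X)$. Both $X/X_t$ and $(X-1)/(X_t-1)$ have argument in $(-\vartheta,\pi-\vartheta)$, while $X-u$ has argument $\vartheta-\pi$. Thus (\ref{eq:star}) has negative imaginary part, and $\arg S$ increases strictly with $X$. It also increases on large semicircles, where $S\sim X^{1/2}$. By the argument principle, $S^{2/3}$ maps $Q$ one to one onto a region which is star shaped about the origin.

Now let $s(y)=\int_1^y\sqrt{t^2-1}\,dt=i(\Sigma(y)-\pi/4)$. The sector $0<\arg s<3\pi/2$ lies in the image of the upper half $y$ plane. By reflection, $y$ is a one to one holomorphic function of $s^{2/3}$ in the plane cut along $(-\infty,-(\pi/2)^{2/3}]$. At $\mu=0$ we have $S/\omega=\pm i\pi/4$, and we take the branch of $(S/\omega)^{2/3}$ which equals $-(\pi/4)^{2/3}$ there. This is a boundary point of a star shaped region, so $(S/\omega)^{2/3}$ never reaches the cut. Therefore $s(y)=S/\omega$ defines a holomorphic function $y(\mu)$ on $Q$, with $y'\neq0$, $y(0)=0$, $y(\mu_0)=1$ and
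\begin{equation}\label{eq:map}
\Sigma(y(\mu))=\frac1\omega\int_0^\mu\sqrt{w-\sinh^2\mu'}\,d\mu' .
\end{equation}

On the side $\mu=i\theta$ this is the curve $\sigma(\theta)$. Its direction is
\[
\tau(\theta)=\pi/2-\gamma+\tfrac12\arg(w+\sin^2\theta).
\]
By (\ref{eq:args}), $\tau$ decreases from $\tau_0\in(0,\pi/2)$, stays above $-\pi/2$, and satisfies $\tau_0-\tau<\pi/2$. So the curve starts upwards from 0 and always moves to the right. It also turns clockwise about $\pi/4$, since $X$ decreases along it. It therefore cannot enter ${\cal H}$, and $y(i\theta)=y_\theta$ has positive imaginary part for $\theta>0$.

We also need $y$ on the rays ${\cal L}_\theta$ given by $\cosh\mu=\cos\theta-it$, $t\ge0$, which leave $i\theta$ into $\re\mu\le0$, $0\le\im\mu\le\pi/2$. On them $\im X\le0$ and
\[
\frac{d\Sigma}{dt}=-\frac1\omega\sqrt{1+\frac{w}{1-X}},\qquad \tau_0\le\arg\frac{d\Sigma}{dt}\le\tau_0+\frac\pi2 .
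\]
Thus $\im\Sigma$ increases along ${\cal L}_\theta$. If $\im\sigma(\theta)\ge0$, the image of the ray clearly avoids ${\cal H}$. Otherwise $\tau(\theta)<0$. Then the point $\pi/4$ and the directions $-1$ and $-i$ all lie to the right of the tangent to $\sigma$ at $\theta$, and hence so does ${\cal H}$. The image of the ray lies to its left. In both cases (\ref{eq:map}) continues $y$ along the ray, with $y'\ne0$.

The function $\xi=\omega^{1/2}y$ satisfies $(\xi^2-\omega)\xi'^2=\sinh^2\mu-w$ and is odd near $\mu=0$. We claim that on $Q$ and on the rays, uniformly for $w\in W_\eta$ and for $|w|\le w_0$,
\begin{equation}\label{eq:bounds}
|\xi'|\asymp1+|\xi|,\qquad \psi\equiv\xi'^{-1/2}\frac{d^2\xi'^{1/2}}{d\xi^2}={\cal O}\bigl((1+|\xi|)^{-2}\bigr).
\end{equation}
For large $|\re\mu|$, equation (\ref{eq:map}) gives $\xi\sim2\sinh(\mu/2)$, and this relation may be differentiated. The constant phase is fixed by continuity from $w=0$, where the relation is exact. For bounded $\mu$ the claim follows by compactness, once we know that $\xi$ is jointly holomorphic near $\mu=w=0$.

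To see this, write
\[
(1+\zeta^2)^{-1/2}=\sum g_l\zeta^{2l}=A+(\zeta^2-w)f'+3\zeta f,\qquad f=\sum f_l\zeta^{2l+1}.
\]
This requires $A=1+wf_0$ and $(2l+4)f_l=g_{l+1}+(2l+3)wf_{l+1}$. For $|w|<1$ the recursion is a contraction on bounded sequences. We then have
\[
S=A\int_{\sqrt w}^\zeta\sqrt{t^2-w}\,dt+(\zeta^2-w)^{3/2}f,
\]
and $\zeta=0$ gives $\omega=Aw$. Substituting $\xi=A^{1/2}[\zeta+(\zeta^2-w)h]$ turns $\omega s=S$ into
\[
Ah\int_0^1\bigl[1+2\zeta ht+(\zeta^2-w)h^2t^2\bigr]^{1/2}dt=f(\zeta,w).
\]
The implicit function theorem gives a holomorphic solution $h$, which proves the claim. It also gives $\xi=2\sinh(\mu/2)[1+{\cal O}(w)]$ for bounded $\mu$. By compactness, for $w\in W_\eta$,
\begin{equation}\label{eq:sector}
|y_\theta|\asymp\theta|w|^{-1/2},\qquad c\le\arg y_\theta\le\pi-c .
\end{equation}

The third step is the comparison itself, which gives the radial condition. We build $\xi$ from $w$, but allow the parameter in (\ref{eq:sep}) to be $w+\Delta$. Put $z=\sqrt{-2i\kappa}\,\xi$ and, for the moment, $m=-i\kappa\omega/2$. Then $Y=\xi'^{1/2}M$ satisfies
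\begin{equation}\label{eq:weber}
Y_{zz}=(f+V)Y,\qquad f=\frac{z^2}4-m,\qquad
|V|=\frac{|\psi+\kappa^2\Delta/\xi'^2|}{2|\kappa|}\le C\,\frac{|\kappa|^{-1}+|\kappa\Delta|}{1+|z|^2/|\kappa|}.
\end{equation}
Let $\ell=(1+|m|)^{-1/6}$, $\rho=|f|^{1/2}+1/\ell$ and $\|Y\|=\rho^{1/2}|Y|+\rho^{-1/2}|Y_z|$. Let $d$ be the distance from $z$ to the turning points $\pm2\sqrt m$.

Call a path regular if its length inside any disc of radius $R$ is at most $CR$. We use the segment $0\le y\le1$, curves of constant $\arg s\in[-\pi,\pi/2]$, the sides $\mu=i\theta$ and $\im\mu=\pi/2$ of $Q$, and the rays ${\cal L}_\theta$. The first two kinds form a compact family of curves in the $y$ plane, with $y^2\sim2s$ at infinity. The others are images under $\xi$ of straight lines in $\mu$ or $\cosh\mu$. By (\ref{eq:bounds}) and the form of $\xi$ at infinity, all are uniformly regular.

Along a regular path, the norm of a solution of $Y''=fY$ changes by at most a factor $C\exp\int|\re(f^{1/2}dz)|$. Indeed, between any two points of a disc of radius $\ell$ about a turning point the change is bounded, because $|f|\le C/\ell^2$ there. Outside these discs $\rho\asymp|f|^{1/2}$, and the integrand of ${\cal V}$ is ${\cal O}(d^{-5/2}(d+|m|^{1/2})^{-1/2})$. Summing over dyadic values of $d\ge\ell$ bounds its integral. Gronwall's inequality for $f^{1/4}Y$, in the variable $\int f^{1/2}dz$, then gives the assertion.

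Since $\rho\ge c(1+d)$, a second dyadic sum gives
\[
\int|V|\rho^{-1}|dz|\le C\epsilon',\qquad \epsilon'=(|\kappa|^{-1}+|\kappa\Delta|)\log|\kappa| .
\]
Suppose that a regular path comes from infinity and that $Y_0$ is the solution of $Y_0''=fY_0$ which decays there. Let $E$ be a weight with $d\log E=|\re(f^{1/2}dz)|$, normalized so that $\|Y_0\|\asymp E$ at infinity. Iterating the Volterra equation for (\ref{eq:weber}) shows that its decaying solution, normalized like $Y_0$, obeys
\begin{equation}\label{eq:compare}
\|Y-Y_0\|\le C\epsilon'E .
\end{equation}

We apply this with $\Delta=0$ on the path which comes in along $\arg S=\chi$ to $\mu_0$ and continues along $1\ge y\ge0$ to $\mu=0$. It lies in $Q$ because the image of $Q$ is star shaped. Here $Y_0=D_\nu(z)$ with $\nu=m-\frac12$. At a resonance $\re m>0$, since $\gamma>\alpha/2>\phi$. From $D_\nu\sim z^\nu e^{-z^2/4}$ we find $E=Ne^{-2\re(ms)}$ on the incoming ray, where $N=|(m/e)^{m/2}|$. Hence $E=Ne^{\pi|\im m|/2}$ at $z=0$. We have \cite{dlmf}
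\[
D_\nu(0)=\frac{2^{\nu/2}}{\sqrt\pi}\,\Gamma\Bigl(\frac{\nu+1}2\Bigr)\cos\frac{\pi\nu}2,\qquad
D_\nu'(0)=\frac{2^{(\nu+1)/2}}{\sqrt\pi}\,\Gamma\Bigl(\frac\nu2+1\Bigr)\sin\frac{\pi\nu}2 .
\]
By Stirling's formula the two prefactors have moduli $\asymp N\rho^{-1/2}$ and $\asymp N\rho^{1/2}$. So $M'(0)=0$ or $M(0)=0$ forces $\sin(\pi\nu/2)$ or $\cos(\pi\nu/2)$, respectively, to be ${\cal O}(\epsilon')e^{\pi|\im\nu|/2}$. Thus $\nu=j+{\cal O}(\log|\kappa|/|\kappa|)$ for an integer $j\ge0$, and $M$ has parity $(-1)^j$. In particular $\gamma=\pi/2+\phi+o(1)$, so the resonances with $|w|\le w_0$ also lie in some $W_\eta$.

Conversely, let $w_j(\kappa)\in W_\eta$ solve $\kappa\omega=i(2j+1)$. Rouch\'e's theorem on a small circle about $\nu=j$ gives exactly one nearby value $\hat w_j(\kappa)$ for which $M$ is even or odd. It is holomorphic in $\kappa$, and $\kappa(\hat w_j-w_j)={\cal O}(\log|\kappa|/|\kappa|)$.

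The fourth step is the angular condition. We now take $w=w_j$ and $\Delta=\hat w_j-w_j$, so that $m=j+\frac12$ and $\epsilon'={\cal O}(\epsilon)$. The functions
\[
F(\theta)=M(i\theta),\qquad G(\theta)=F(\pi-\theta)
\]
both solve the angular equation. We estimate them for $0\le\theta\le\pi/2$.

If $\tau(\theta)\ge0$, we reach $i\theta$ by extending the previous path from $\mu=0$ up the side of $Q$. If $\tau(\theta)<0$, we come in along $\im\mu=\pi/2$ and then move down the side. Moving outwards on $\im\mu=\pi/2$, $d\Sigma$ has argument in $(-\gamma,\beta/2-\gamma]\subset(-\pi,0)$. So $\im\Sigma$ is nondecreasing along both paths, and (\ref{eq:compare}) holds for $F$ with $Y_0=D_j(z)$ and $E=Ne^{2m\im\Sigma}$. The function $M(i\pi-\mu)$, which equals $G$ on the side, decays along ${\cal L}_\theta$. For it (\ref{eq:compare}) holds with $Y_0=D_{-j-1}(-iz)$ and $E=N^{-1}e^{-2m\im\Sigma}$.

To turn these into relative errors we need lower bounds in the sector (\ref{eq:sector}). The Liouville--Green approximations to Weber functions \cite{olver59,dlmf} hold with relative error ${\cal O}(m^{-1}(1+|y|)^{-2})$. For $D_{-j-1}(-iz)$ they hold in the sector and in the disc $|y|\le\frac12$. For $D_j(z)$ they hold in the part of the sector outside this disc. Inside the disc we use the identity
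\[
\sqrt{2\pi}\,D_j(z)=j!\,\bigl[i^jD_{-j-1}(iz)+(-i)^jD_{-j-1}(-iz)\bigr].
\]
The result, in the sector, is
\begin{equation}\label{eq:Tasym}
T_j(y)=\begin{cases}1+{\cal O}(m^{-1}|y|^{-2}),&|y|\ge\frac12,\\[2pt] 1+(-1)^je^{4im\Sigma(y)}+{\cal O}(m^{-1}),&|y|\le\frac12.\end{cases}
\end{equation}
The second line also holds in the whole disc $|y|\le1/m$ for large $m$. For odd $j$ its remainder vanishes at $y=0$, and so is ${\cal O}(|y|)$ there by Schwarz's lemma.

For bounded $j$ we note that $D_j(z)D_{-j-1}(-iz)$ is a constant multiple of $\int D_j(t)^2(t-z)^{-1}dt$, which has no zeros for $\im z>0$. At $z=0$ the only zero is the simple zero of $D_j$ for odd $j$. Let $\tilde T_j=T_j$ for even $j$ and $\tilde T_j=(1+i/my)T_j$ for odd $j$. It follows that, uniformly in $j$ and in the sector,
\begin{equation}\label{eq:lower}
|\log\tilde T_j|\le C,\qquad |D_{-j-1}(-iz)|\asymp N^{-1}\rho^{-1/2}e^{-2m\im\Sigma}.
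\end{equation}

Hence the approximations to $F$ and $G$ have relative error ${\cal O}(\epsilon)$, except possibly for $F$ when $j$ is odd and $m|y|\le1$. In that case $Y$ and $D_j$ both vanish at $z=0$, and integrating the bound (\ref{eq:compare}) on $Y_z-D_j'$ gives the same relative error. By (\ref{eq:sector}) and (\ref{eq:Tasym}), $T_j(y_\theta)=1+{\cal O}(1/|\kappa|)$ for $\theta\ge\min(\delta,\pi/2)$. The ratio $r=F/G$ equals 1 at $\theta=\pi/2$, which fixes the normalization:
\begin{equation}\label{eq:r}
r(\theta)=T_j(y_\theta)\exp\Bigl(2i\kappa\int_\theta^{\pi/2}\sqrt{w+\sin^2\theta'}\,d\theta'\Bigr)[1+{\cal O}(\epsilon)].
\end{equation}

This is not constant, so $F$ and $G$ are independent. Also $G$ has no zeros on $[0,\pi)$, and $r(\pi-\theta)=1/r(\theta)$. The Dirichlet condition is therefore exactly
\begin{equation}\label{eq:exact}
r(\theta_1)\,r(\pi-\theta_2)=1 .
\end{equation}
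By (\ref{eq:r}), its left side is $e^{i\Phi}[1+{\cal O}(\epsilon)]$, where
\[
\Phi=2\kappa B-i\log[T_j(y_R)T_j(y_L)].
\]
If $j$ is odd and a wall is a half plane, then the left sides of (\ref{eq:exact}) and of the second equation in (\ref{eq:quant}) both vanish, and neither has a solution. We set this case aside.

The last step is to show that the roots are nondegenerate. We claim that
\begin{equation}\label{eq:mono}
\im\Bigl[w\frac{d}{dw}\log\frac{\omega}{B}\Bigr]<0\qquad(\im w>0).
\end{equation}
The functions $\arg B$ and $\arg\omega$ are bounded and harmonic, and both vanish for $w>0$. As $w$ moves out along the negative axis, $\re B$ decreases and $\im B$ increases, so $\arg B$ is nondecreasing. We have $\arg\omega=\pi$ on $(-1,0)$. The function $\omega=w\,{}_2F_1(\frac12,\frac12;2;-w)$ solves
\begin{equation}\label{eq:pf}
4w(1+w)\omega''+\omega=0 ,
\end{equation}
so $\im(\omega'\bar\omega)$ is constant for $w<-1$. Hence $\arg\omega$ is monotone there, and it decreases from $\pi$. By the Poisson formula, $\arg B$ increases and $\arg\omega$ decreases along every ray from the origin. The maximum principle makes both derivatives nonzero, which proves (\ref{eq:mono}).

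Thus ${\cal W}=\omega'B-\omega B'$ does not vanish. It tends to $B(0)=1/a$ as $w\to0$, so $|{\cal W}|\asymp1$ on $W_\eta$, uniformly in the geometry. Now fix $j$ and regard $\Phi$ as a function of $\kappa$ on a disc of radius $c|\kappa|$. By (\ref{eq:lower}), the logarithm in $\Phi$ has bounded imaginary part, so its derivative is ${\cal O}(1/|\kappa|)$. Since $dw_j/d\kappa=-\omega/(\kappa\omega')$,
\begin{equation}\label{eq:phase}
\Phi'=2{\cal W}/\omega'+{\cal O}(1/|\kappa|),\qquad|\Phi'|\asymp1,\qquad\Phi''={\cal O}(1/|\kappa|).
\end{equation}
Rouch\'e's theorem now pairs the roots of (\ref{eq:exact}) with those of $e^{i\Phi}=1$, to within ${\cal O}(\epsilon)$. Solutions with different $j$ are a distance of at least $c$ apart. This completes the proof.

We first apply the result to fixed smooth walls, $0<\theta_1<\theta_2<\pi$. Both factors $T_j$ are then $1+{\cal O}(1/|\kappa|)$, and all the resonances in the sector are given to within ${\cal O}(\epsilon)$ by
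\begin{equation}\label{eq:BS}
\kappa\,\omega(w)=i(2j+1),\qquad\kappa B(w)=(n+1)\pi .
\end{equation}
These are the complex WKB conditions of the kind used in \cite{whelan,hales}. They are thus valid even when $j$ is comparable to $n$, and to this accuracy $k$ is homogeneous of degree one in $n+1$ and $j+\frac12$.

For fixed $j$ we can go further. Put $J=2j+1$, $\Lambda=\tan^2(\theta_2/2)/\tan^2(\theta_1/2)$, and
\[
I_p=\frac{\cos\theta_1}{\sin^p\theta_1}-\frac{\cos\theta_2}{\sin^p\theta_2}.
\]
Then
\begin{equation}\label{eq:corr}
k_{nj}=(n+1)\pi-\frac{c_r}{(n+1)\pi}-i\Bigl(\frac J4\log\Lambda-\frac{c_i}{(n+1)^2\pi^2}\Bigr)+{\cal O}(n^{-3}),
\end{equation}
where
\begin{equation}\label{eq:ci}
c_r=\frac{(J^2+3)I_2}{16a},\qquad
c_i=\frac{J\,[\,2(J^2+19)I_4+(J^2+3)I_2\,]}{128a^2}-\frac J4\,c_r\log\Lambda .
\end{equation}
The first correction $c_r$ goes back to Vattay \cite{vattay}. The second was obtained in \cite{whelan} only by a fit, which gave $c_i=0.593$ for $j=0$ and $\theta_1=\pi-\theta_2=1$. Formula (\ref{eq:ci}) reproduces that value.

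To derive (\ref{eq:corr}), put $x=\cosh\mu$, $g=1/(1-x^2)$ and $\kappa^2\hat w_j=i\kappa L$. Expanding (\ref{eq:BS}) in $w$ gives the leading terms of (\ref{eq:corr}), so $\im\kappa$ is bounded and $L=J+o(1)$. The function $U=(1-x^2)^{1/4}M$ satisfies
\[
U_{xx}+\bigl[\kappa^2+i\kappa Lg+(3g^2-g)/4\bigr]U=0 .
\]
The Liouville--Green expansion $U=P^{-1/2}\exp(i\int P\,dx)$ holds to any order \cite{olver} on paths which descend from $i\infty$ and avoid $\pm1$. Substitution gives
\[
P=\kappa+\frac{iLg}2+\frac{(L^2+3)g^2-g}{8\kappa}-\frac{iL[(L^2+19)g^3-13g^2]}{16\kappa^2}+{\cal O}(\kappa^{-3}),
\]
and therefore
\begin{align*}
\int_0^xP\,dx={}&\kappa x+\lambda\operatorname{artanh}x+\frac{(L^2+3)xg}{16\kappa}\\
&-\frac{iL[2(L^2+19)xg^2+(3L^2+5)xg]}{128\kappa^2}+{\cal O}(\kappa^{-3}),
\end{align*}
with $\lambda=iL/2+(L^2+1)/(16\kappa)+{\cal O}(\kappa^{-2})$.

The expansion is valid on both the left and right halves of the circle $|x-1|=1$. One circuit multiplies $U$ by $i(-1)^j$, because $M$ has parity $(-1)^j$. Hence $\lambda=iJ/2+{\cal O}(\kappa^{-3})$ and $L=J+i(J^2+1)/(8\kappa)+{\cal O}(\kappa^{-2})$. As $P$ is even in $x$, equation (\ref{eq:exact}) reads $\int_{\cos\theta_2}^{\cos\theta_1}P\,dx=(n+1)\pi$. This is
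\[
k+\frac{iJ}4\log\Lambda+\frac{c_r}k-\frac{iJ[2(J^2+19)I_4+(J^2+3)I_2]}{128a^2k^2}=(n+1)\pi+{\cal O}(k^{-3}),
\]
and solving for $k$ gives (\ref{eq:corr}).

We turn next to sharp walls and the crossover. For fixed $j$, and uniformly in the geometry, condition (\ref{eq:quant}) may be replaced by
\begin{equation}\label{eq:cross}
e^{2ik}R_j(\theta_1)R_j(\pi-\theta_2)=1,
\end{equation}
with the same error ${\cal O}(\epsilon)$ in the roots. Here
\begin{equation}\label{eq:R}
R_j(\theta)=\frac{j!\;i^{-j}\mathrm{He}_j(iv)}{\bigl[\sqrt{-8i\kappa}\,\cos(\theta/2)\bigr]^{J}\int_0^\infty t^je^{-vt-t^2/2}dt},\qquad v=\sqrt{-8i\kappa}\,\sin\frac\theta2,
\end{equation}
and $\mathrm{He}_j(z)=e^{z^2/4}D_j(z)$ is the Hermite polynomial.

To see this, expand the equation for $\xi$ in $w=iJ/\kappa+{\cal O}(\kappa^{-2})$, which gives
\[
\xi^2=2(\cosh\mu-1)+w\log\cosh(\mu/2)+{\cal O}(w^2).
\]
On $\mu=i\theta$ we then have $-iz=v[1+{\cal O}(1/\kappa)]$ and
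\[
e^{-z^2/2}=e^{2i\kappa(\cos\theta-1)}\cos^{-J}(\theta/2)\,[1+{\cal O}(1/\kappa)].
\]
We insert these in $D_j(z)/D_{-j-1}(-iz)$, using $j!\,D_{-j-1}(v)=e^{-v^2/4}\int_0^\infty t^je^{-vt-t^2/2}dt$, and normalize at $\theta=\pi/2$. The result is $r=e^{2i\kappa\cos\theta}R_j(\theta)[1+{\cal O}(\epsilon)]$ for $\theta\le\pi/2$. For large $v$ we have $R_j=\tan^J(\theta/2)[1+{\cal O}(v^{-2})]$, so the formula extends to $\theta\le\pi-\delta$ by $r(\pi-\theta)=1/r(\theta)$. Rouch\'e's theorem then applies as before.

For the leading family,
\[
R_0(\theta)=\frac{e^{-v^2/2}}{\sqrt{-4\pi i\kappa}\,\cos(\theta/2)\operatorname{erfc}(v/\sqrt2)} .
\]
The error function is familiar from Lamb's solution for a parabolic mirror \cite{lamb}. Since $v^2\approx-2iak\theta^2$, the crossover occurs when the wavelength is comparable to the radius of curvature $a\theta^2$ of the tip. For large $v$ we recover the geometric orbit. For small $v$, to leading order,
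\begin{equation}\label{eq:edge}
R_j=j!\sqrt{2/\pi}\,(-8i\kappa)^{-J/2}\quad(j\text{ even}),\qquad
R_j=\tfrac12(j!!)^2\,\theta\,(-8i\kappa)^{-j}\quad(j\text{ odd}).
\end{equation}

A half plane facing a smooth wall therefore has one logarithmic string for every even $j$:
\begin{equation}\label{eq:strings}
k_{nj}=\Bigl(n+1-\frac J8\Bigr)\pi-\frac i2\log\Bigl[\frac{\sqrt{\pi/2}}{j!}\bigl(8\pi an\tan^2\tfrac{\theta_2}2\bigr)^{J/2}\Bigr]+{\cal O}\Bigl(\frac{\log^2n}n\Bigr).
\end{equation}
The case $j=0$ is the diffractive formula of \cite{whelan}, including its phase $7/8$. The deeper strings are analogous to those of \cite{burq}. The odd families have widths which grow like $\frac12\log(1/\theta_1)$, and they are absent at $\theta_1=0$. This accounts for the logarithmic growth of the second family seen numerically in \cite{whelan}.

Finally we count the resonances. Fix the geometry and $0<\phi_0<\pi/2$. Let ${\cal N}(K)$ be the number of resonances with $K_0\le|k|\le K$ and $0<\phi\le\phi_0$. Let $\Gamma$ be the set in the upper half plane on which $t(w)=iB/\omega$ is real and positive, and let $\Gamma_0$ be the part of it where $\arg B\le\phi_0$. Then
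\begin{equation}\label{eq:weyl}
{\cal N}(K)=\frac{\varrho\,a^2K^2}{4\pi}\int_{\Gamma_0}|\omega'B-\omega B'|\,|dw|+o(K^2),
\end{equation}
where $\varrho=1$ for smooth walls and $\varrho=\frac12$ if either wall is a half plane.

To prove this, note from (\ref{eq:mono}) that the derivative of $\log t$ with respect to $\log w$ takes values in a half plane. Since $\log w$ ranges over a convex strip, $t$ is one to one. Along each ray $\arg(\omega/B)$ decreases strictly from $\alpha$ to 0; the limit follows from $\omega\sim\frac2\pi\sqrt w\log w$. So $\Gamma$ is a single analytic arc issuing from $w=0$, with one point for each $\alpha\in(\pi/2,\pi)$. On it $\arg B$ is not constant.

On $\Gamma_0$ we have $\pi/2<\gamma\le\pi/2+\phi_0$ and $\beta\le2\phi_0$. These bounds keep $\arg w$ away from 0 and $\pi$, and the limit just found keeps $w$ bounded. Hence $\Gamma_0$ lies in some $W_\eta$.

For a smooth wall $m|y|\ge c$, and for a half plane only even $j$ occur. In either case the logarithm in $\Phi$ is bounded, by (\ref{eq:lower}). By (\ref{eq:phase}), the resonances are then paired with the solutions of (\ref{eq:BS}), at bounded distance. There is exactly one such solution for each $(n,j)$ with $(n+1)\pi/2m\in t(\Gamma)$, and it has $\phi=\arg B$. Bounded displacements change the count by $o(K^2)$. It remains to count the lattice points with $t\in t(\Gamma_0)$ and $m\le aK|\omega|/2$. Since $dn\,dj=(2m/\pi)\,dt\,dm$ and $|dt|=|{\cal W}||dw|/|\omega|^2$, their number is given by (\ref{eq:weyl}).

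For a slit, $\theta_1=0$ and $\theta_2=\pi$, the action $B$ also solves (\ref{eq:pf}). The Wronskian ${\cal W}$ is then constant and equal to 2. In this case ${\cal N}(K)$ is asymptotic to $K^2/16\pi$ times the arc length of $\Gamma_0$.

Two questions remain. Our estimates degenerate as $\phi\to\pi/2$, so they say nothing about the resonances close to the negative imaginary axis or beyond it. The proof also relies on separability. One expects the crossover functions (\ref{eq:R}) to describe any sufficiently sharp parabolic tip, but we have proved this only for confocal walls.

\end{document}
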